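\documentclass{amsart}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\liea}[1]{\mathfrak{#1}}
\newcommand{\lieg}[1]{\mathrm{#1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}

\begin{document}

\title{Secant varieties of the minimal adjoint orbit by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

Let $C$ be the minimal nilpotent orbit of a classical simple Lie algebra,
and let $kC$ be the set of sums of $k$ elements of $C$. Baur and Draisma
determined the closure of $kC$ for every $k$; their treatment of the
orthogonal Lie algebras involves computer algebra. We give a short proof of
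their theorem that can be checked by hand. Its main step writes a
semisimple element of $\liea{o}_n$ of rank $2k \geq 8$ as the average of a
single element of $C$ over a cyclic group of order $k$. This element is
found by solving three linear equations, each in one unknown. As a
by-product, for $k \geq 4$ the set $kC$ itself contains all semisimple
elements of rank at most $2k$.

\section{Introduction and results}

Let $K$ be an algebraically closed field of characteristic zero, let
$\liea{g}$ be a classical simple Lie algebra over $K$, and let $C$ be the
adjoint orbit of a highest root vector. The closure of
\[ kC:=C+\ldots+C \quad (k \text{ summands}) \]
is the affine cone over the $(k-1)$-st {\em secant variety} of
$\PP C \subseteq \PP \liea{g}$. These varieties were determined by Baur and
Draisma \cite{BD}, and our purpose is to give a simpler proof of their
result. Ranks and eigenvalues will always refer to the standard module $V$.

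For $\liea{sl}_n$ and $\liea{sp}_{2n}$, where $C$ is the set of elements of
rank one, the answer is classical linear algebra
(Section \ref{sec:slsp}).

\begin{thm}[\cite{BD}] \label{thm:slsp}
Let $\liea{g}$ be $\liea{sl}_n$ or $\liea{sp}_{2n}$, with $n \geq 2$. For
every $k \geq 2$, the set $kC$ is closed and consists of all elements of
$\liea{g}$ of rank at most $k$.
\end{thm}

The main theorem of \cite{BD} concerns $\liea{o}_n$ with $n \geq 7$. Its
statement involves the following subsets of $\liea{o}_n$:
\begin{itemize}
\item $R_k$, the elements of rank at most $2k$;
\item $S_2$, the semisimple elements of rank $4$ with non-zero eigenvalues
of the form $a,a,-a,-a$;
\item $S_3$, the semisimple elements of rank $6$ with six distinct non-zero
eigenvalues of the form $\pm a,\pm b,\pm c$, where $a+b+c=0$.
\end{itemize}

\begin{thm}[\cite{BD}] \label{thm:o}
Let $\liea{g}=\liea{o}_n$ with $n \geq 7$. Then
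\[ \overline{2C}=\overline{S_2}, \qquad \overline{3C}=\overline{S_3},
\qquad \text{and} \qquad \overline{kC}=R_k \text{ for all } k \geq 4. \]
\end{thm}

The proof in \cite{BD} has four parts. The case $k=2$ uses the closure
order on nilpotent orbits. The case $k=3$ uses an identity of degree seven,
found by a non-commutative Gr\"obner basis computation. The case $k=4$ uses
an $8 \times 8$-matrix of rational functions, whose eigenvalues are
calculated by computer. Larger $k$ are reached by a rank reduction, which
depends on a lemma about pairs of bilinear forms.

In Section \ref{sec:o} we replace these by two observations. First, every
decomposition that the theorem calls for has the form
\[ A=\frac1k \sum_{j=0}^{k-1} g^j J g^{-j}, \]
where $J \in C$ and $g$ is an isometry of order $k$. Second, a general sum
of two elements of $C$ can be diagonalised on sight, while a general sum of
three has a three-dimensional invariant subspace on which its matrix has
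zero diagonal.

The first observation also yields the following statement, which is
anticipated, but not proved, in a remark in \cite[Subsection 3.4]{BD}.

\begin{thm} \label{thm:ss}
If $n \geq 7$ and $k \geq 4$, then $kC$ contains all semisimple elements of
$R_k$.
\end{thm}

The variety $\overline{2C}$ was first described, for all simple Lie
algebras, by Kaji, Ohno and Yasukura \cite{KOY,KY}. Later, Omoda
\cite{Omoda} studied secant and higher secant varieties of other nilpotent
orbits in the classical algebras, and Panyushev \cite{Panyushev} determined
the first secant variety of every nilpotent orbit using doubled actions. We
use no result from these papers or from \cite{BD}. We do borrow from
\cite{BD} the plan of working with semisimple elements, by way of Lemma
\ref{lm:dense}; and for $k=2$ our average is essentially the decomposition
given there. Averaging over a diagonal matrix of roots of unity is a
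familiar way of extracting the diagonal of a matrix, known as {\em
pinching}; see \cite{Bhatia}. As far as we know, its use for $k \geq 3$,
notably in Proposition \ref{prop:kC}, and the proof of Proposition
\ref{prop:3C} are new.

\section{Starters: $\liea{sl}_n$ and $\liea{sp}_{2n}$} \label{sec:slsp}

Since $C$ is stable under multiplication by $K^*$, we have
$kC \subseteq (k+1)C$ and $0 \in 2C$, in every type. For $\liea{sl}_n$ we
need a classical fact (see, for instance, \cite{Fillmore}), whose usual
proof we recall.

\begin{lm} \label{lm:diag}
A square matrix $B$ of trace zero is similar to one with zero diagonal.
\end{lm}

\begin{proof}
If $B \neq 0$, then $B$ is not scalar, so $v$ and $Bv$ are independent for
some $v$. In a basis beginning with $v,Bv$, the first diagonal entry is
zero. Apply induction to the block obtained by deleting the first row and
column.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slsp}]
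The elements of rank at most $k$ form a closed set containing $kC$. So it
suffices to write each $A \in \liea{g}$ of rank $r \geq 1$ as a sum of $r$
elements of $\liea{g}$ of rank one.

For $\liea{sl}_n$, factor $A=XY$ with $X$ of size $n \times r$ and $Y$ of
size $r \times n$. Then $\tr(YX)=0$. After replacing $X,Y$ by $Xh^{-1},hY$
for a suitable $h \in \lieg{GL}_r$, the matrix $YX$ has zero diagonal. If
$x_i$ are the columns of $X$ and $y_i$ the rows of $Y$, then
$A=\sum_i x_iy_i$, and $x_iy_i$ has rank one and trace $y_ix_i=0$.

For $\liea{sp}_{2n}$, with symplectic form $\omega$, sending $A$ to the
function $v \mapsto \omega(v,Av)$ is a rank-preserving linear isomorphism
onto the space of quadratic forms on $V$. A quadratic form of rank $r$ is a
sum of $r$ squares of non-zero linear forms.
\end{proof}

\section{The main dish: $\liea{o}_n$} \label{sec:o}

From now on $\liea{g}=\liea{o}_n$ with $n \geq 7$, and $(.,.)$ is the
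symmetric form on $V$. Subsection \ref{ssec:C} sets up the averaging, and
the three subsections after it prove the three assertions of Theorem
\ref{thm:o}.

\subsection{The minimal orbit and averaging} \label{ssec:C}

Every $A \in \liea{o}_n$ satisfies $(Av,v)=0$ for all $v \in V$. We
identify $\liea{o}_n$ with $\bigwedge^2 V$ by
\[ (x \wedge y)v:=(y,v)x-(x,v)y. \]
If $x,y$ are independent, then they span the image of $x \wedge y$; and for
an isometry $g$ we have $g(x \wedge y)g^{-1}=gx \wedge gy$. A highest root
vector is the wedge product of a basis of an isotropic plane. By Witt's
theorem $\lieg{O}_n$ is transitive on such bases, and so is $\lieg{SO}_n$,
since each of them is fixed by some reflection. Therefore
\begin{equation} \label{eq:C}
C=\{x \wedge y \neq 0 \mid (x,x)=(x,y)=(y,y)=0\}.
\end{equation}
As an orbit of a connected group, $C$ is irreducible.

The eigenspaces of $A \in \liea{o}_n$ for eigenvalues $a$ and $b$ are
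perpendicular unless $a+b=0$. So if $A$ is semisimple, the form is
non-degenerate on $\ker A$, and for $a \neq 0$ the eigenspaces for $a$ and
$-a$ are isotropic and dual to each other. Choosing dual bases gives
\begin{equation} \label{eq:A}
A=\sum_{l=1}^r a_l\, e_l \wedge f_l, \qquad
(e_l,e_m)=(f_l,f_m)=0, \quad (e_l,f_m)=\delta_{lm},
\end{equation}
where $2r=\rk A$ and $\pm a_1,\ldots,\pm a_r$ are the non-zero eigenvalues.
The sign of each $a_l$ is at our disposal, since we may interchange $e_l$
and $f_l$.

\begin{lm} \label{lm:dense}
For $2k \leq n$, let $T_k$ be the set of elements of $R_k$ with $2k$
distinct non-zero eigenvalues. Then $T_k$ is open and dense in $R_k$, and
its elements are semisimple of rank $2k$.
\end{lm}

\begin{proof}
By the normal form for alternating tensors, the closed set $R_k$ is the
image of $V^{2k}$ under $(x_i,y_i)_i \mapsto \sum_i x_i \wedge y_i$, so it
is irreducible. Each $A \in R_k$ has $\dim \ker A \geq n-2k$. This gives
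the last assertion, and shows that the characteristic polynomial of $A$ has
the form $t^{n-2k}p(t)$. The set $T_k$ is defined by the non-vanishing of
$p(0)$ and of the discriminant of $p$, and it contains the element
\eqref{eq:A} with $r=k$ and $a_l=l$.
\end{proof}

Now fix a non-zero $A$ as in \eqref{eq:A}, an integer $k \geq r$, and a
primitive $k$-th root of unity $\zeta$. Let $g$ be the isometry that is the
identity on $\ker A$ and satisfies
\[ ge_l=\zeta^l e_l, \qquad gf_l=\zeta^{-l}f_l, \]
and define a linear map $\mu:\liea{o}_n \to \liea{o}_n$ by
\[ \mu(B):=\frac1k \sum_{j=0}^{k-1} g^jBg^{-j}. \]
For $I \subseteq \{1,\ldots,r\}$ put
\[ x_I:=\sum_{l \in I} e_l, \qquad y_I:=\sum_{l \in I} a_lf_l, \qquad
a_I:=\sum_{l \in I} a_l, \]
so that $(x_I,x_I)=(y_I,y_I)=0$ and $(x_I,y_I)=a_I$.

\begin{lm} \label{lm:av}
In this notation the following hold.
\begin{enumerate}
\item[(a)] If $gv=\lambda v$ and $gv'=\lambda'v'$, then $\mu(v \wedge v')$
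equals $v \wedge v'$ if $\lambda\lambda'=1$, and $0$ otherwise.
\item[(b)] $\mu(x_I \wedge y_I)=\sum_{l \in I} a_l\, e_l \wedge f_l$.
\item[(c)] If $\mu(x \wedge y)=A$ and $(x,x)=(x,y)=(y,y)=0$, then
$A \in kC$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (a) holds because $\sum_{j=0}^{k-1} \eta^j=0$ for every $k$-th root of
unity $\eta \neq 1$. Part (b) follows from (a), since
$\zeta,\ldots,\zeta^r$ are distinct. In (c) we have $x \wedge y \neq 0$
because $A \neq 0$, so each of the $k$ summands
$\frac1k\, g^jx \wedge g^jy$ of $A$ lies in $C$ by \eqref{eq:C}.
\end{proof}

\begin{cor} \label{cor:S}
We have $S_2 \subseteq 2C$ and $S_3 \subseteq 3C$.
\end{cor}

\begin{proof}
For $k=2,3$, an element of $S_k$ has the form \eqref{eq:A} with $r=k$ and
$a_1+\ldots+a_k=0$. Apply (b) and (c) to $x_I$ and $y_I$, where
$I=\{1,\ldots,k\}$.
\end{proof}

\subsection{The first secant variety} \label{ssec:2C}

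Call two elements $J=x \wedge y$ and $J'=x' \wedge y'$ of $C$ {\em
opposite} if $(.,.)$ pairs their images perfectly. This means that
\[ (x,x')(y,y')-(x,y')(y,x')=-\tfrac12 \tr(JJ') \]
is non-zero. It is an open condition, satisfied by $e_1 \wedge e_2$ and
$f_1 \wedge f_2$. Hence the tuples with pairwise opposite entries form a
dense open subset of the irreducible variety $C^k$. Note that addition maps
any dense subset of $C^k$ onto a dense subset of $\overline{kC}$.

\begin{prop} \label{prop:2C}
$\overline{2C}=\overline{S_2}$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:S} it suffices to show that $A:=J_1+J_2$ lies in
$S_2$ whenever $J_1,J_2 \in C$ are opposite. Write $J_1=e_1 \wedge e_2$ and
let $f_1,f_2$ be the basis of $\im J_2$ dual to $e_1,e_2$. Then
$J_2=a^2 f_2 \wedge f_1$ for some $a \in K^*$, and
\[ Ae_1=a^2f_2, \qquad Af_2=e_1, \qquad Ae_2=-a^2f_1, \qquad Af_1=-e_2. \]
Thus the four independent vectors $e_1 \pm af_2$ and $e_2 \mp af_1$ are
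eigenvectors with eigenvalue $\pm a$. As $\rk A \leq 4$, it follows that
$A \in S_2$.
\end{proof}

\subsection{The second secant variety} \label{ssec:3C}

For three summands we look for three mutually perpendicular vectors, one in
the image of each summand.

\begin{prop} \label{prop:3C}
$\overline{3C}=\overline{S_3}$.
\end{prop}

\begin{proof}
We have $S_3 \subseteq 3C$ by Corollary \ref{cor:S}. As
$\emptyset \neq S_3 \subseteq T_3$, the triples in $C^3$ with sum in $T_3$
form a non-empty set, which is open by Lemma \ref{lm:dense}. It therefore
suffices to show that if $J_1,J_2,J_3 \in C$ are pairwise opposite and
$A:=J_1+J_2+J_3$ lies in $T_3$, then $A \in S_3$.

Put $P_i:=\im J_i$. Since $\rk A=6$, we have
$\im A=P_1 \oplus P_2 \oplus P_3$. For $i \neq j$ the kernel $P_i^\perp$ of
$J_i$ meets $P_j$ trivially, so $J_i$ maps $P_j$ bijectively onto $P_i$.
Let $x_1$ be an eigenvector of the automorphism $J_1J_3J_2$ of $P_1$, and
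define non-zero vectors
\[ x_2:=J_2x_1 \in P_2, \qquad x_3:=J_3x_2 \in P_3. \]
Then $J_1x_3$ is a non-zero multiple of $x_1$. The identity $(J_iv,v)=0$,
used three times, shows that $x_1,x_2,x_3$ are mutually perpendicular.

For $i \neq j$ the space $P_i \cap x_j^\perp$ is a line, and it contains
both $x_i$ and $J_ix_j$. Hence $J_ix_j \in Kx_i$. Moreover $J_jx_j=0$,
because $P_j$ is isotropic. So $A$ preserves the subspace
$U \subseteq \im A$ with basis $x_1,x_2,x_3$, and its matrix in this basis
has zero diagonal. The eigenvalues $a,b,c$ of $A$ on $U$ therefore satisfy
$a+b+c=0$. They are distinct and non-zero, like all eigenvalues of $A$ on
$\im A$. No two of them add up to zero, for then the third would vanish.
Thus $\pm a,\pm b,\pm c$ are the six non-zero eigenvalues of $A$, and
$A \in S_3$.
\end{proof}

\begin{re}
The relation $a+b+c=0$ is in keeping with a result of Cohen, Steinbach,
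Ushirobira and Wales \cite{CSUW}, by which three extremal elements
generically generate $\liea{sl}_3$. The space $U$ plays the role of the
standard module of this algebra.
\end{re}

\subsection{Higher secant varieties} \label{ssec:kC}

If $a_1+\ldots+a_r \neq 0$, then the two vectors used in Corollary
\ref{cor:S} are no longer perpendicular. To repair this, we split the
indices into three blocks, and in each block we add a multiple of one
vector to the other. This does not change the average, and it provides
three parameters for the three equations in \eqref{eq:C}. The second
alternative below is included for the sake of $\liea{o}_7$.

\begin{prop} \label{prop:kC}
Let $k \geq 4$, and let $A \in \liea{o}_n$ be semisimple, either of rank
$2k$ or of rank $2k-2<n$. Then $A \in kC$.
\end{prop}

\begin{proof}
We use the notation of Lemma \ref{lm:av}. Put
\[ I:=\{1,k-1\} \quad \text{and} \quad L:=\{2,\ldots,k-2\}; \]
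the set $L$ is non-empty because $k \geq 4$. Changing the signs of $a_1$
and $a_2$ if necessary, we may assume from the outset that $a_I \neq 0$ and
$a_L \neq 0$. Let $V_I$ be the span of the $e_l,f_l$ with $l \in I$, define
$V_L$ likewise, and let $V_0:=(V_I+V_L)^\perp$. These three spaces are
mutually perpendicular, and the sets of eigenvalues of $g$ on them are
\[ \{\zeta,\zeta^{k-1}\}, \qquad \{\zeta^2,\ldots,\zeta^{k-2}\}, \qquad
\{1\}. \]
These sets are disjoint, and each is closed under inversion. By Lemma
\ref{lm:av}(a), $\mu$ therefore kills the wedge product of any two vectors
taken from different spaces among $V_I,V_L,V_0$.

If $r=k$, put $u:=e_k+\frac12 f_k$ and $w:=a_kf_k$. If $r=k-1$, choose $u$
in the non-zero space $\ker A$ with $(u,u)=1$, and put $w:=0$. In both
cases $u,w \in V_0$, $(u,u)=1$, and
\[ A=\sum_{l=1}^{k-1} a_l\, e_l \wedge f_l+u \wedge w. \]
For $\alpha,\beta,\gamma \in K$ consider the following vectors, written
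according to the decomposition $V=V_I \oplus V_L \oplus V_0$:
\begin{align*}
x&:=(x_I+\alpha y_I)+x_L+u,\\
y&:=y_I+(y_L+\beta x_L)+(w+\gamma u).
\end{align*}
As $\mu$ kills the mixed terms, Lemma \ref{lm:av}(a) and (b) give
\[ \mu(x \wedge y)=\mu(x_I \wedge y_I)+\mu(x_L \wedge y_L)
+\mu(u \wedge w)=A \]
for all values of the parameters. On the other hand,
\begin{align*}
(x,x)&=2a_I\alpha+1,\\
(x,y)&=\gamma+a_I+a_L+(u,w),\\
(y,y)&=2a_L\beta+(w+\gamma u,w+\gamma u).
\end{align*}
Choose $\alpha$, $\gamma$ and $\beta$, in this order, to make these three
numbers vanish. Then $A \in kC$ by Lemma \ref{lm:av}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:o}]
After Propositions \ref{prop:2C} and \ref{prop:3C}, only $k \geq 4$
remains. Put $r:=\min\{k,\lfloor n/2 \rfloor\}$, so that
$kC \subseteq R_k=R_r$. If $r \geq 4$, then $T_r \subseteq rC$ by
Proposition \ref{prop:kC}. Otherwise $r=3$ and $n=7$, and the same
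proposition gives $T_3 \subseteq 4C$. In both cases $T_r \subseteq kC$, and
$T_r$ is dense in $R_r$ by Lemma \ref{lm:dense}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Let $A$ be semisimple of rank $2r \leq 2k$. Proposition \ref{prop:kC} gives
$A \in rC$ if $r \geq 4$, and $A \in 4C$ if $r=3$. If $r \leq 2$, then,
allowing zero coefficients in \eqref{eq:A}, we may write $A=a_1h_1+a_2h_2$
with $h_l=e_l \wedge f_l$. This is a multiple of $h_1+h_2$ plus a multiple
of $h_1-h_2$. Both summands lie in $S_2 \cup \{0\} \subseteq 2C$, so
$A \in 4C$.
\end{proof}

\section{Conclusion and further questions}

The proof suggests a reason why the behaviour of $\liea{o}_n$ changes at
$k=4$. Isotropy of a plane amounts to three equations, and our construction
takes one parameter from each of three disjoint sets of $k$-th roots of
unity that are closed under inversion. Inversion has
$\lfloor k/2 \rfloor+1$ orbits on these roots, so three such sets exist
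exactly when $k \geq 4$.

Baur and Draisma also obtain results on the sets $kC \subseteq \liea{o}_n$
before closure, in particular on the nilpotent orbits that they contain. We
have not treated these, beyond Theorem \ref{thm:ss}, and it would be
interesting to know which non-semisimple elements are averages of an
element of $C$ over a cyclic group of given order. Such averages also make
sense in the exceptional Lie algebras, where one may ask whether they are
again dense in $\overline{kC}$.

\begin{thebibliography}{9}

\bibitem{BD}
Karin Baur and Jan Draisma.
\newblock Higher secant varieties of the minimal adjoint orbit.
\newblock {\em J. Algebra}, 280:743--761, 2004.
\newblock Our references are to the version of December 2003,
arXiv:math/0312370.

\bibitem{Bhatia}
Rajendra Bhatia.
\newblock Pinching, trimming, truncating, and averaging of matrices.
\newblock {\em Amer. Math. Monthly}, 107:602--608, 2000.

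\bibitem{CSUW}
Arjeh~M. Cohen, Anja Steinbach, Rosane Ushirobira, and David Wales.
\newblock Lie algebras generated by extremal elements.
\newblock {\em J. Algebra}, 236(1):122--154, 2001.

\bibitem{Fillmore}
Peter~A. Fillmore.
\newblock On similarity and the diagonal of a matrix.
\newblock {\em Amer. Math. Monthly}, 76:167--169, 1969.

\bibitem{KOY}
Hajime Kaji, Masahiro Ohno, and Osami Yasukura.
\newblock Adjoint varieties and their secant varieties.
\newblock {\em Indag. Math., New Ser.}, 10(1):45--57, 1999.

\bibitem{KY}
Hajime Kaji and Osami Yasukura.
\newblock Secant varieties of adjoint varieties: orbit decomposition.
\newblock {\em J. Algebra}, 227(1):26--44, 2000.

\bibitem{Omoda}
Yasuhiro Omoda.
\newblock The secant varieties of nilpotent orbits.
\newblock {\em J. Math. Kyoto Univ.}, 48(1):49--71, 2008.

\bibitem{Panyushev}
Dmitri~I. Panyushev.
\newblock Nilpotent orbits and their secant varieties.
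\newblock Preprint, arXiv:2412.20809, 2024.

\end{thebibliography}

\end{document}
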